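\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\cO{\mathcal O}
\def\Qbar{\bar\Q}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[The Bogomolov property and quadratic extensions]
{The Bogomolov property is not uniform in quadratic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a totally real Galois extension $F/\Q$ such that every finite
extension of $F$ has the Bogomolov property, although numbers quadratic over $F$
can have arbitrarily small positive height. We also construct an analogous field
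for the N\'eron--Tate height on any abelian variety over a number field. This
answers a question of Grizzard, Habegger and Pottmeyer in the negative. The main
tool is a height gap in highly ramified radical extensions that does not depend on
the base field.
\end{abstract}

\maketitle

\section{Introduction}

A field $F\subset\Qbar$ has the \emph{Bogomolov property} (B) if the positive
values of the Weil height on $F$ are bounded away from zero \cite{BZ}. This
property can be lost in a finite extension: the field $\Q^{tr}$ of totally real
numbers has it \cite{Sch}, but $\Q^{tr}(i)$ does not \cite{ADZ}.

Suppose that \emph{every} finite extension of $F$ has (B). Grizzard, Habegger and
Pottmeyer (\cite{GHP} Question 4.4) ask whether it then holds for the compositum
$F^{(d)}$ of all extensions of $F$ of degree at most $d$. They also ask this for the
maximal abelian extension $F^{ab}$, assuming that each finite extension of $F$ has
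only finitely many roots of unity. We show that the first statement fails already
for $d=2$. As $F^{(2)}\subset F^{ab}$, the same field refutes the second.

\begin{theorem}\label{imain}
There is a totally real Galois extension $F/\Q$ such that
\begin{enumerate}
\item every finite extension of $F$ has property {\rm(B)} and contains only
finitely many roots of unity;
\item there are numbers of degree $2$ over $F$ of arbitrarily small positive height.
\end{enumerate}
\end{theorem}

For the N\'eron--Tate height the answer is also negative, whatever the abelian
variety, and even if (B) is strengthened to the Northcott property.

\begin{theorem}\label{iab}
Let $A\ne0$ be an abelian variety over a number field $K$, and let $\hat h$ be the
N\'eron--Tate height of a symmetric ample line bundle. There is an algebraic
extension $F/K$ such that
\begin{enumerate}
\item for every finite extension $F'/F$ and every $B>0$, the set of $Q\in A(F')$
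with $\hat h(Q)\le B$ is finite, and so is the set of roots of unity in $F'$;
\item $A$ has points of degree at most $2$ over $F$ of arbitrarily small positive
height.
\end{enumerate}
\end{theorem}

Earlier results point the other way. If $F$ has bounded local degrees at some
prime, then so does $F^{(d)}$, and it has (B) by Bombieri and Zannier \cite{BZ}.
There is a uniform lower bound for non-torsion points of degree at most $d$ over
$F$ when $F$ is abelian over a number field, by Amoroso and Zannier \cite{AZ}. Jha
and Thangadurai (\cite{JT} Thm.~A) deduce such a bound for fields of bounded root
discriminant from a height inequality of OpenAI.

Our small points in Theorem \ref{imain} are radicals of quadratic numbers of
modulus~1, as in the example of \cite{ADZ}, except that the quadratic field varies.
The difficulty is to show that they bring no other small points with them. For
radicals whose orders involve a fixed finite set of primes, results of this kind
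are due to Amoroso \cite{Amo} and to Conti, Del Corso, Plessis and Terracini
\cite{CDPT}. We need infinitely many prime orders, and a constant that is
independent of both the order and the base field. Silverman's discriminant bound
\cite{Sil}, which underlies the constructions of Widmer \cite{Wid} and Grizzard
\cite{Gri}, cannot give this, because it applies to the radical itself. Instead we
use ramification to show that a number of bounded height is a rational function of
low degree in the radical.

The height gap for radical extensions is proved in \S\ref{sgap}. In \S\ref{sreal}
we describe the field of Theorem \ref{imain}, and in \S\ref{sab} we prove
Theorem~\ref{iab}.

\subsection{Notation}

All fields of algebraic numbers are subfields of $\Qbar\subset\mathbb C$.

\medskip
\noindent
\begin{tabular}{ll}
$k,K,L$ & number fields.\\
$|\cdot|_v$ & the absolute value at a place $v$ that extends a standard one on $\Q$.\\
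$n_v$ & $[L_v:\Q_v]/[L:\Q]$, for a place $v$ of $L$.\\
$h$ & the Weil height, $h(x)=\sum_v n_v\log\max(1,|x|_v)$; we put $h(\infty)=0$.\\
$\mu_\ell$ & the group of $\ell$th roots of unity.\\
$K^{ab}$ & the maximal abelian extension of $K$.
\end{tabular}
\medskip

Let $q$ be a prime and $\ell\ge2$ an integer. We call $\theta$ a \emph{radical of
type $(q,\ell)$ over $k$} if $q$ is unramified in $k$, $\theta^\ell\in k$, and
$$
  |\theta^\ell|_v\in\{q,q^{-1}\}\quad\text{for every place $v\mid q$ of $k$.}
$$
Then $\theta$ or $\theta^{-1}$ satisfies an Eisenstein equation at each such $v$.
So $k(\theta)/k$ has degree $\ell$ and is totally ramified above $q$, and the
conjugates of $\theta$ over $k$ are the $\zeta\theta$ with $\zeta\in\mu_\ell$.

Recall that the Mahler measure at $v$ of a polynomial $P=c\prod(z-\rho)$ is
$M_v(P)=|c|_v\prod\max(1,|\rho|_v)$. For finite $v$ this is the largest absolute
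value of a coefficient. For infinite $v$ it is $\exp\int\log|P|_v$; all integrals
are over the unit circle, with total mass 1.

Let $g=U/V\in L(z)$ be non-zero, with $U,V\in L[z]$ coprime. Put
$$
  m_v=\begin{cases}
    \log\max(M_v(U),M_v(V)) & \text{if $v$ is finite},\\
    \int\log\max(|U|_v,|V|_v) & \text{if $v$ is infinite},
  \end{cases}
  \qquad H(g)=\sum_v n_vm_v.
$$
Then $H(g)$ depends only on $g$, and for $N\ge1$,
\begin{equation}\label{Hprops}
  H(g^N)=NH(g),\qquad H(zg(z))=H(g(z^2))=H(g).
\end{equation}
A \emph{monomial} is a function $cz^j$ with $c\ne0$ and $j\in\Z$.

\section{Small points in ramified radical extensions are monomials}
\label{sgap}

\begin{theorem}\label{gap}
There is an absolute constant $\ell_0$ with the following property. Let
$\ell\ge\ell_0$ and $q$ be primes with $\log q\ge\ell^{2/3}$, and let $\theta$ be
a radical of type $(q,\ell)$ over a number field $k$. Then every
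$\beta\in k(\theta)^\times$ with $h(\beta)\le\frac1{10}$ has the form
$\gamma\theta^j$ with $\gamma\in k^\times$ and $j\in\Z$.
\end{theorem}

\begin{proof}
{\bf Step 1: Numbers to functions}.
Let $r=\lceil2\ell^{1/3}\log\ell\rceil$. For large $\ell$ we have $40r<\ell$ and
$$
  \frac{r\log q}{\ell}\ge2\log\ell>2h(\beta)+\log2r.
$$
By Lemma \ref{interp}, $\beta=f(\theta)$ for some $f\in k(t)$ of degree $n<r$. We
are done if $f$ is a monomial, so suppose that it is not.

{\bf Step 2: The height of the function}.
The function $g(z)=f(\theta z)$ is not a monomial either. By Lemma \ref{toric} and
\eqref{Hprops},
$$
  H(g^{20})\ge5\log2.
$$

{\bf Step 3: Functions to numbers}.
The values $g(\zeta)$ for $\zeta\in\mu_\ell$ are conjugates of $\beta$, so they all
have height $h(\beta)$. Lemma \ref{sample}, applied to the function $g^{20}$ of
degree $20n$, gives
$$
  20\,h(\beta)\ge\Bigl(1-\frac{40r}{\ell}\Bigr)5\log2-\log2
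     -\frac{2800\,r^2\log\ell}{\ell}.
$$
The right-hand side depends only on $\ell$, and tends to $4\log2>2$ as
$\ell\to\infty$. For large $\ell$ this contradicts $h(\beta)\le\frac1{10}$.
\end{proof}

The first lemma is a determinant argument of the kind used in the Borel--Dwork
rationality criterion. Here $\ell$ need not be prime.

\begin{lemma}\label{interp}
Let $\theta$ be a radical of type $(q,\ell)$ over $k$, and let
$\beta\in k(\theta)$. Suppose that $r\ge1$ is an integer with $2r\le\ell$ and
$$
  \frac{r\log q}{\ell}>2h(\beta)+\log2r.
$$
Then $\beta=U(\theta)/V(\theta)$ for some $U,V\in k[t]$ of degree less than $r$.
They can be chosen so that the heights of their coefficients are bounded in terms
of $r$ and of upper bounds for $h(\theta)$ and $h(\beta)$.
\end{lemma}

\begin{proof}
For $\zeta\in\mu_\ell$, let $\beta_\zeta$ be the image of $\beta$ under the
$k$-embedding $\theta\mapsto\zeta\theta$. Let $X$ be the $\ell\times2r$ matrix
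with rows
$$
  \bigl(1,\ \zeta\theta,\ \dots,\ (\zeta\theta)^{r-1},\
  \beta_\zeta,\ \beta_\zeta\zeta\theta,\ \dots,\ \beta_\zeta(\zeta\theta)^{r-1}\bigr).
$$
We claim that $X$ has rank less than $2r$. Suppose instead that the rows indexed by
some $I\subset\mu_\ell$ of size $2r$ have determinant $\Delta\ne0$. Dividing the
columns by powers of $\theta$, we get
$$
  \delta:=\Delta/\theta^{r(r-1)}
  =\det\bigl(1,\zeta,\dots,\zeta^{r-1},
     \beta_\zeta,\dots,\beta_\zeta\zeta^{r-1}\bigr)_{\zeta\in I}.
$$
For a place $w$ of $k(\theta,\mu_\ell)$ put
$\Pi_w=\prod_{\zeta\in I}\max(1,|\beta_\zeta|_w)$. If $w$ is finite, then
$|\delta|_w\le\Pi_w$. If $w$ is infinite, then $|\delta|_w\le(2r)^r\Pi_w$ by
Hadamard's inequality.

Now let $w$ lie above a place $v\mid q$ of $k$. We show that
\begin{equation}\label{qadic}
  |\delta|_w\le q^{-r^2/\ell}\,\Pi_w.
\end{equation}
Replacing $\theta$ by $\theta^{-1}$, with the same set of embeddings, changes
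$\delta$ only by a root of unity. (Multiply each row by $\zeta^{1-r}$ and permute
the columns.) So we may assume that $|\theta|_w=q^{-1/\ell}$. Then $k_v(\theta)$
has degree $\ell$ over $k_v$ and ring of integers $\cO_v[\theta]$, and all the
$|\beta_\zeta|_w$ are equal. If they exceed 1, divide each row of $X$ by
$\beta_\zeta$. In either case, the rows now have the form
$$
  \bigl(p_1(\zeta\theta),\dots,p_{2r}(\zeta\theta)\bigr)
$$
with $p_j\in\cO_v[t]$ independent of $\zeta$. The polynomial $\det(p_j(t_i))$ is
divisible by $\prod_{i<j}(t_i-t_j)$ in $\cO_v[t_1,\dots,t_{2r}]$. Hence
$|\Delta|_w\le|\theta|_w^{r(2r-1)}\Pi_w$, which is \eqref{qadic}.

The product formula for $\delta$ now gives
$$
  0\le2r\,h(\beta)+r\log2r-\frac{r^2\log q}{\ell},
$$
contrary to the hypothesis. This proves the claim.

As $k(\theta)\otimes_k\Qbar\cong\Qbar^\ell$, the kernel of $X$ is spanned by the
$k$-linear relations among the $\theta^j$ and $\beta\theta^j$ with $0\le j<r$. Its
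reduced echelon basis is therefore defined over $k$. The non-zero entries of this
basis are, up to sign, quotients of minors of $X$, so their heights are bounded as
required. Any basis vector gives a relation $U(\theta)=\beta V(\theta)$ with
$(U,V)\ne(0,0)$. Finally $V(\theta)\ne0$, since otherwise $U$ and $V$ would both
vanish at $\theta$, which has degree $\ell>r$.
\end{proof}

The next proof uses the 2-adic congruence of Amoroso and Dvornicich \cite{ADv}.
Translation by a torsion point takes the place of a Galois automorphism, as in the
work of Amoroso and David \cite{AD}.

\begin{lemma}\label{toric}
If $g\in\Qbar(z)^\times$ is not a monomial, then $H(g)\ge\frac14\log2$.
\end{lemma}

\begin{proof}
If $g(-z)=\pm g(z)$, then $g$ is $g_1(z^2)$ or $zg_1(z^2)$. Here $H(g_1)=H(g)$ by
\eqref{Hprops}, and $g_1$ has half as many zeros and poles in $\Qbar^\times$ as
$g$. This number is positive, so by induction we may assume that
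$g(-z)\ne\pm g(z)$.

Write $g=U/V$ in lowest terms, and put
$$
  W(z)=U(z)V(-z),\qquad D(z)=W(z)^2-W(-z)^2\ne0.
$$
The polynomial $D$ is 4 times the product of the even and odd parts of $W$. Hence
$\log M_v(D)\le\log|4|_v+4m_v$ for finite $v$. For infinite $v$, the triangle
inequality on the unit circle gives $\log M_v(D)\le\log2+4m_v$. The leading
coefficient of $D$ has absolute value at most $M_v(D)$ at every place. By the
product formula, $0\le-\log4+\log2+4H(g)$.
\end{proof}

\begin{lemma}\label{sample}
Let $g\in\Qbar(z)$ have degree $n\ge1$, and let $\ell>2n$ be prime. Then
$$
  \frac1\ell\sum_{\zeta\in\mu_\ell}h(g(\zeta))\ge
  \Bigl(1-\frac{2n}\ell\Bigr)H(g)-\log2-\frac{7n^2\log\ell}{\ell}.
$$
\end{lemma}

\begin{proof}
Write $g=U/V$ in lowest terms over a number field containing $\mu_\ell$, and put
$u_v(\zeta)=\log\max(|U(\zeta)|_v,|V(\zeta)|_v)$. Thus
$h(g(\zeta))=\sum_vn_vu_v(\zeta)$.

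Fix a place $v$. We first choose a polynomial $P$ of degree at most $n$ with
$\log M_v(P)\ge m_v$. For finite $v$, one of $U$ and $V$ will do, and then
$\log|P(\zeta)|_v\le u_v(\zeta)$. For infinite $v$, Jensen's formula shows that
$m_v$ is the mean of $\log M_v(U+cV)$ over $|c|=1$. So we can take $P=U+cV$ for
some such $c$, and then $\log|P(\zeta)|_v\le u_v(\zeta)+\log2$.

For each root $\rho$ of $P$, choose a point $\zeta_\rho\in\mu_\ell$ nearest to
$\rho$. Let $S\subset\mu_\ell$ be a set of size $2n$ that contains all the
$\zeta_\rho$. We treat the points outside $S$ and in $S$ separately.

\emph{Points outside $S$.} Put $\kappa_v=|\ell|_v$ for finite $v$ and
$\kappa_v=2^{-2n-1}$ for infinite $v$. We claim that for every root $\rho$,
\begin{equation}\label{roots}
  \prod_{\zeta\in\mu_\ell\setminus S}|\rho-\zeta|_v
  \ge\kappa_v\max(1,|\rho|_v)^{\ell-2n}.
\end{equation}
For finite $v$ this is clear if $|\rho|_v>1$. Otherwise it follows from
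$|\rho-\zeta|_v\ge|\zeta_\rho-\zeta|_v$ and
$\prod_{\zeta\ne\zeta_\rho}|\zeta_\rho-\zeta|_v=|\ell|_v$.

For infinite $v$, we may replace $\rho$ by $1/\bar\rho$ and rotate. So assume that
$\zeta_\rho=1$ and $\rho=se^{i\phi}$ with $0\le s\le1$ and $|\phi|\le\pi/\ell$.
Then $1-s\le1-s^\ell\le|1-\rho^\ell|$ and
$$
  |1-e^{i\phi}|\le|1-e^{i\ell\phi}|\le|1-\rho^\ell|+(1-s^\ell)\le2|1-\rho^\ell|.
$$
Therefore $|1-\rho|\le3|1-\rho^\ell|$, and so
$\prod_{\zeta\ne1}|\rho-\zeta|\ge\frac13$. Removing $2n-1$ factors, each at most 2,
gives \eqref{roots}.

Taking the product of \eqref{roots} over the roots of $P$, we find
\begin{equation}\label{outside}
  \sum_{\zeta\in\mu_\ell\setminus S}\log|P(\zeta)|_v\ge(\ell-2n)m_v+n\log\kappa_v.
\end{equation}

\emph{Points in $S$.} Consider the square matrix with entries $\zeta^jU(\zeta)$ and
$\zeta^jV(\zeta)$, for $\zeta\in S$ and $0\le j<n$. It is the product of a
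Vandermonde matrix and a Sylvester matrix. So its determinant is $\pm D_S\Res$,
where $D_S$ is a product of $n(2n-1)$ differences of distinct points of $\mu_\ell$,
and $\Res\ne0$ is the resultant of $U$ and $V$ as binary forms of degree $n$.

For finite $v$ we have $|D_S|_v=|\ell|_v^{n(2n-1)/(\ell-1)}\ge|\ell|_v^n$, and for
infinite $v$ we have $|D_S|_v\ge\ell^{-2n^2}$. Estimating the determinant by its
rows, we get
\begin{equation}\label{inside}
  \sum_{\zeta\in S}u_v(\zeta)\ge\log|\Res|_v+
  \begin{cases}
    n\log|\ell|_v&\text{if $v$ is finite},\\
    -2n^2\log\ell-n\log2n&\text{if $v$ is infinite}.
  \end{cases}
\end{equation}

Note that $n\log2n\le n^2\log\ell$ and $n(2n+1)\log2\le2n^2\log\ell$. So
\eqref{outside} and \eqref{inside} together give
$$
  \sum_{\zeta\in\mu_\ell}u_v(\zeta)\ge(\ell-2n)m_v+\log|\Res|_v+
  \begin{cases}
    2n\log|\ell|_v&\text{if $v$ is finite},\\
    -\ell\log2-5n^2\log\ell&\text{if $v$ is infinite}.
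  \end{cases}
$$
Multiply by $n_v/\ell$ and sum over $v$. The resultant disappears by the product
formula, and the lemma follows.
\end{proof}

\begin{remark}
Theorem \ref{gap} puts no condition on $k$ away from $q$. In particular $k$ may
contain $\mu_\ell$, and this is what allows the field in Theorem \ref{imain} to be
Galois. On the other hand, a fixed radicand satisfies the hypothesis for only
finitely many $\ell$. So the theorem does not settle R\'emond's conjecture on
fields such as $\Q(\mu_n,2^{1/n}:n\ge1)$, for which see \cite{CDPT}.
\end{remark}

\section{A totally real example}
\label{sreal}

We now prove Theorem \ref{imain}. Besides Theorem \ref{gap}, the only height bound
we need is that of Amoroso and Zannier (\cite{AZ} Thm.~1.1): $K^{ab}$ has property
(B) for every number field $K$.

\begin{example}
Choose primes $d_1<\ell_1<q_1<d_2<\ell_2<q_2<\cdots$ with $\ell_1\ge\ell_0$ and
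$$
  d_n\equiv3\bmod4,\qquad q_n=x_n^2+d_ny_n^2,\qquad
  \tfrac12(\log q_n)^{3/2}\le\ell_n\le(\log q_n)^{3/2},
$$
where $x_n,y_n\in\Z$. To do this, pick $d_n$ first. The form $x^2+d_ny^2$
represents infinitely many primes; let $q_n$ be a large one, and find $\ell_n$ by
Bertrand's postulate. Put
$$
  a_n=\frac{x_n+y_n\sqrt{-d_n}}{x_n-y_n\sqrt{-d_n}},\qquad
  \theta_n=a_n^{1/\ell_n},\qquad
  L_n=\Q(\sqrt{-d_n},\mu_{\ell_n},\theta_n),
$$
and let $F$ be the compositum of the fields $F_n=L_n\cap\mathbb R$. We claim that
\begin{enumerate}
\item[(a)] $F$ is totally real and Galois over $\Q$.
\item[(b)] The $\theta_n$ have degree 2 over $F$, and $0<h(\theta_n)\to0$.
\item[(c)] Every finite extension of $F$ has property (B).
\item[(d)] Every finite extension of $F$ has finitely many roots of unity.
\end{enumerate}
\end{example}

\begin{proof}
(a) The conjugates of $a_n$ are $a_n^{\pm1}$. So $L_n/\Q$ is Galois, and all
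conjugates of $\theta_n$ have modulus 1. Under every embedding of $L_n$, complex
conjugation therefore induces the same automorphism $\iota_n$: it inverts
$\theta_n$ and $\mu_{\ell_n}$, and negates $\sqrt{-d_n}$. Thus $\iota_n$ is central,
and its fixed field $F_n$ is totally real and Galois.

(b) The number $\theta_n$ is not real, and $\theta_n+\theta_n^{-1}\in F_n$. The
elements $x_n\pm y_n\sqrt{-d_n}$ generate the two primes of $\Q(\sqrt{-d_n})$ above
$q_n$. Hence $h(a_n)=\frac12\log q_n$, and
$$
  0<h(\theta_n)=\frac{\log q_n}{2\ell_n}\le(\log q_n)^{-1/2}.
$$

(c) A finite extension of $F$ lies in $KF$ for some Galois number field $K$. The
field $L_n$ is unramified outside $\{d_n,\ell_n,q_n\}$. Choose $n_0$ such that $K$
is unramified at these primes for all $n>n_0$. This remains true when we enlarge
$K$ by adjoining $L_1,\dots,L_{n_0}$, and we do so. The Galois fields $K$ and $L_n$
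for $n>n_0$ now have pairwise disjoint sets of ramified primes. By Minkowski's
theorem, their compositum $\Omega$ satisfies
$$
  \Gal(\Omega/\Q)=\Gal(K/\Q)\times\prod_{n>n_0}\Gal(L_n/\Q).
$$
For $n>n_0$ we view $\iota_n$ as an element of this product. It fixes $KF$.

Let $\beta\in(KF)^\times$ have height at most $\frac1{10}$. For some finite set $J$
of indices greater than $n_0$, we have
$$
  \beta\in M(\theta_n:n\in J),\qquad\text{where}\quad
  M=K(\sqrt{-d_n},\mu_{\ell_n}:n\in J).
$$
For $n\in J$, the field $k_n=M(\theta_i:i\in J,\,i\ne n)$ is unramified at $q_n$.
So $\theta_n$ is a radical of type $(q_n,\ell_n)$ over $k_n$. In particular, the
products $\prod_{n\in J}\theta_n^{j_n}$ with $0\le j_n<\ell_n$ form a basis of
$M(\theta_n:n\in J)$ over $M$.

Expand $\beta$ in this basis. For each $n\in J$, Theorem \ref{gap} for
$k_n(\theta_n)/k_n$ shows that only one exponent of $\theta_n$ occurs. Hence
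$$
  \beta=\gamma\prod_{n\in J}\theta_n^{j_n},\qquad
  \gamma\in M^\times,\quad 0\le j_n<\ell_n.
$$
The automorphism $\iota_n$ preserves $M$, inverts $\theta_n$, and fixes $\beta$ and
the other $\theta_i$. So $\theta_n^{2j_n}=\iota_n(\gamma)/\gamma\in M$. As $\ell_n$
is odd, $j_n=0$.

We have shown that every element of $KF$ of height at most $\frac1{10}$ lies in
$K^{ab}$. Since $K^{ab}$ has property (B), so does $KF$.

(d) Keep the notation of (c), and let $c\in\Gal(K/\Q)$ be complex conjugation,
viewed in the first factor of $\Gal(\Omega/\Q)$. The $\iota_n$ fix $KF$, so $c$
acts on $KF$ as complex conjugation. By Minkowski's theorem, $c$ is a product of
inertia elements at primes that ramify in $K$.

If $KF$ contained $\mu_p$ for an odd prime $p$ unramified in $K$, then $c$ would
both fix and invert it, which is absurd. So the orders of the roots of unity in
$KF$ involve only 2 and the primes ramified in $K$. Each of these finitely many
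primes has finite ramification index in $\Omega$. Therefore the orders are bounded.
\end{proof}

\section{Abelian varieties}
\label{sab}

Fix $A/K$ and $\hat h$ as in Theorem \ref{iab}, and let $s=\dim A$. We identify the
$\Qbar$-points of a quadratic twist $A'$ with those of $A$. The idea is to adjoin a
small point $P$ of $A'$, chosen so that the numbers of bounded height in $K(P)$
behave like rational functions on $A'$.

\begin{proposition}\label{step}
Let $K'/K$ be finite, and let $B,\varepsilon>0$. There is a quadratic twist $A'/K$
of $A$ and a point $P\in A'(\Qbar)$ with $0<\hat h(P)<\varepsilon$, such that for
every field $k$ with $K\subset k\subset K'$,
\begin{enumerate}
\item every $Q\in A(k(P))$ with $\hat h(Q)\le B$ lies in $A(k)$;
\item every root of unity in $k(P)$ lies in $k$.
\end{enumerate}
Here $k(P)$ is the field of definition of $P$ as a point of $A'$.
\end{proposition}

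\begin{proof}
{\bf Step 1: The twist}.
Take a prime of $K$ that is unramified in $K'$ and at which $A$ has good reduction.
Let $A'$ be the twist by a quadratic character ramified there. For an auxiliary
prime $p$, inertia at this place acts trivially on the $p$-adic Tate module of $A$,
and some inertia element acts as $-1$ on that of $A'$. This remains true over $K'$,
so $\Hom_{K'}(A',A)=0$. A rational map between abelian varieties is a homomorphism
followed by a translation (\cite{Mil} \S\S2--3). Hence
\begin{equation}\label{const}
  \text{every rational map $A'\dashrightarrow A$ over $K'$ is constant.}
\end{equation}

{\bf Step 2: The point}.
Choose a finite morphism $\varphi:A'\to\P^s$ over $K$. Since $\varphi^*\cO(1)$ is
ample, there is $C\ge1$ with
$$
  C^{-1}\hat h-C\le h\circ\varphi\le C(\hat h+1).
$$
Fix $T>C$ and an integer $m$ with $m^2\varepsilon>C(2sT+C)$, and let
$\psi=\varphi\circ[m]$. For large primes $q_1<\dots<q_s$ put
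$$
  \ell_i=\lfloor(\log q_i)/T\rfloor,\qquad\theta_i=q_i^{1/\ell_i},\qquad
  \theta=(\theta_1,\dots,\theta_s).
$$
Then $T\le h(\theta_i)\le2T$. Let $P$ be any point with
$\psi(P)=(1:\theta_1:\dots:\theta_s)$. We have $T\le h(\psi(P))\le2sT$, so
$0<\hat h(mP)\le C(2sT+C)$ and $0<\hat h(P)<\varepsilon$.

In the rest of the proof, `bounded' means bounded independently of the $q_i$, and
$q_1$ is large in terms of all such bounds. A rational function in
$t=(t_1,\dots,t_s)$ has bounded degree if its numerator and denominator do.

{\bf Step 3: Lifting from $k(\theta)$}.
For $j<i$, all prime factors of $\ell_jq_j$ are less than $q_i$. So $\theta_i$ is a
radical of type $(q_i,\ell_i)$ over $k(\theta_1,\dots,\theta_{i-1})$, and
$[k(\theta):k]=\ell_1\cdots\ell_s$. It follows that
\begin{equation}\label{ident}
  \text{no non-zero polynomial in $k[t]$ of bounded degree vanishes at $\theta$.}
\end{equation}

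We claim that every $\beta\in k(\theta)$ of bounded height is the value at $\theta$
of a function in $k(t)$ of bounded degree. Indeed, $(\log q_s)/\ell_s\ge1$, so Lemma
\ref{interp} applies with a bounded $r$. It gives
$\beta=U(\theta_s)/V(\theta_s)$, where $U$ and $V$ have bounded degree and their
coefficients are elements of $k(\theta_1,\dots,\theta_{s-1})$ of bounded height.
The claim follows by induction on $s$.

{\bf Step 4: Lifting from $k(P)$}.
Through $\psi$, the function field $K(A')$ is a finite extension of $K(t)$, of
degree $e$ say. Fix a primitive element $w$ that is integral over $K[t]$, with
minimal polynomial $\Phi(t,Y)\in K[t][Y]$. As $A'$ is geometrically irreducible,
$\Phi$ is irreducible over $k(t)$. By \eqref{ident}, its discriminant does not
vanish at $\theta$. So $k(P)=k(\theta,y)$, where $y=w(P)$ is a root of
$\Phi(\theta,Y)$. All roots of this polynomial have bounded height.

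The polynomial $\Phi(\theta,Y)$ is irreducible over $k(\theta)$. Otherwise it is a
product of two monic factors of positive degree, whose coefficients have bounded
height. Lift these coefficients to $k(t)$ by Step 3. By \eqref{ident} the product
of the lifted factors is $\Phi$, a contradiction.

Now let $\beta\in k(P)$ have bounded height, and write $\beta=\sum_{i<e}b_iy^i$
with $b_i\in k(\theta)$. Cramer's rule, applied to the $e$ conjugates of this
equation over $k(\theta)$, shows that the $b_i$ have bounded height. Lift them to
$\tilde b_i\in k(t)$ by Step~3, and put
$$
  \tilde\beta=\sum_{i<e}\tilde b_i(t)w^i\in k(A').
$$
This function is regular at $P$, with value $\beta$.

These lifts respect any fixed polynomial relation $E(\beta_1,\dots,\beta_N)=0$ over
$K$. To see this, reduce modulo $\Phi$ to get
$$
  E(\tilde\beta_1,\dots,\tilde\beta_N)=\sum_{i<e}c_i(t)w^i
$$
with $c_i\in k(t)$ of bounded degree. The left-hand side vanishes at $P$, and $y$
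has degree $e$ over $k(\theta)$. So all $c_i(\theta)=0$, and all $c_i=0$ by
\eqref{ident}.

{\bf Step 5: Points and roots of unity}.
Fix a projective embedding of $A$ and finitely many equations for its image. If
$Q\in A(k(P))$ has $\hat h(Q)\le B$, its coordinates in a standard affine chart have
bounded height. By Step 4, their lifts define a rational map $A'\dashrightarrow A$
over $k$ that sends $P$ to $Q$. It is constant by \eqref{const}, so $Q\in A(k)$.

Finally, measure the degrees of divisors on $A'$ with a fixed ample class. By Step
4 there is a bounded integer $R$ such that every element of $k(P)$ of height 0 has
a lift whose polar divisor has degree at most $R$. Let $\zeta\in k(P)$ be a root of
unity. Step 4, applied to the relation $Y=X^{R+1}$, shows that $\tilde\zeta^{R+1}$
equals the lift of $\zeta^{R+1}$. Its polar divisor thus has degree at most $R$.
So $\tilde\zeta$ has no poles, and it is a constant in $k$. Hence $\zeta\in k$.
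\end{proof}

\begin{proof}[Proof of Theorem \ref{iab}]
Let $K\subset K_1\subset K_2\subset\cdots$ be number fields with union $\Qbar$, and
put $F_0=K$. Given $F_{n-1}$, let $A'_n$ and $P_n$ be provided by Proposition
\ref{step} with $K'=K_nF_{n-1}$, $B=n$ and $\varepsilon=1/n$. Put
$F_n=F_{n-1}(P_n)$ and $F=\bigcup_nF_n$.

The point $P_n\in A'_n(F)$ corresponds to a point of $A$ of degree at most 2 over
$F$, with height in $(0,1/n)$. This proves (2).

For (1), a finite extension $F'$ of $F$ lies in $K_jF$ for some $j$. Given $B$,
choose an integer $N\ge\max(j,B)$. For each $n>N$, apply Proposition \ref{step} to
$k=K_jF_{n-1}$. It shows that the points of $A(K_jF_n)$ of height at most $B$, and
the roots of unity in $K_jF_n$, are already defined over $K_jF_{n-1}$. So those of
$A(F')$ and $F'$ are all defined over the number field $K_jF_N$. By Northcott's
theorem there are finitely many of them.
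\end{proof}

\end{document}
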